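\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}

\title[Counting non-Seymour vertices in random graphs]{Seymour's second neighbourhood conjecture:\\ counting the exceptions in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

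\begin{abstract}
A Seymour vertex of an oriented graph has at least as many vertices at distance two as at distance one. Espuny D\'iaz, Gir\~ao, Granet and Kronenberg proved that, for fixed $p<1/2$, a.a.s.\ every orientation of $G(n,p)$ has such a vertex, and it is now known that every oriented graph has one. We show that for $0<p<1/2$ almost all vertices are Seymour vertices, whatever the orientation: a.a.s.\ the largest possible number of exceptions is $(c_p+o(1))\log^2n$, where $c_p$ is an explicit constant. We obtain the corresponding sharp result when the second outneighbourhood has to be $\lambda$ times as large as the first, for every $\lambda<(1-p)/p$, and this range of $\lambda$ cannot be extended.

We also prove that a.a.s.\ every orientation of $G(n,p)$ satisfies Sullivan's second neighbourhood conjecture whenever $p\leq1-C\log n/n$. This was previously known for $p<1/2$.
\end{abstract}

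\maketitle

\section{Introduction}

For a vertex $v$ of a digraph, let $N_1(v)$ and $N_2(v)$ be the sets of vertices whose directed distance from $v$ is exactly one and exactly two, respectively. If $|N_2(v)|\geq|N_1(v)|$, then $v$ is called a \emph{Seymour vertex}. The following statement, conjectured by Seymour (see~\cite{DL95}), was recently proved by OpenAI~\cite{OAI26}.

\begin{theorem}[\cite{OAI26}]\label{thm:SNC}
Every non-empty oriented graph contains a Seymour vertex.
\end{theorem}

The case of tournaments is due to Fisher~\cite{F96}. Havet and Thomass\'e~\cite{HT00} gave another proof of it, and found a second Seymour vertex in every tournament without a sink. Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT26} have since given a short proof of Theorem~\ref{thm:SNC}, and they announce that all oriented graphs without a sink have two Seymour vertices. In general one cannot expect many: a transitive tournament has only one. We show that the picture is very different for orientations of random graphs.

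\subsection{Orientations of random graphs}

As usual, $G(n,p)$ is the binomial random graph, and \emph{a.a.s.}\ means with probability $1-o(1)$ as $n\to\infty$. Cohn, Godbole, Wright Harkness and Zhang~\cite{CGHZ16} studied Seymour vertices in random orientations of $G(n,p)$. Arbitrary orientations were first treated by Botler, Moura and Naia~\cite{BMN23}, who proved that for $p<1/4$ a.a.s.\ all of them contain a Seymour vertex. Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK} extended this to all fixed $p<1/2$. Their statement is now a special case of Theorem~\ref{thm:SNC}. Our main result raises the guaranteed number of Seymour vertices from one (or two) to $n-O(\log^2n)$, and determines the number of exceptions asymptotically. All logarithms are natural.

\begin{theorem}\label{thm:main}
Fix $p\in(0,1/2)$ and let
\[J(p)\coloneqq-\int_0^1\log\bigl(p^s(1-p)^{1-s}+p^{1-s}(1-p)^s\bigr)\frac{\mathrm{d}s}{s}.\]
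A.a.s.\ the maximum, over all orientations of $G(n,p)$, of the number of vertices which are not Seymour vertices is
\[(1+o(1))\frac{\log^2n}{2J(p)}.\]
\end{theorem}

In fact, almost all vertices satisfy Seymour's inequality with room to spare. Given $\lambda>0$, call a vertex $v$ \emph{$\lambda$-deficient} if $|N_2(v)|<\lambda|N_1(v)|$. For a graph $G$, let $f_\lambda(G)$ be the largest number of $\lambda$-deficient vertices in an orientation of $G$.

\begin{theorem}\label{thm:general}
Fix $\lambda>0$, let $\rho\coloneqq1/(1+\lambda)$, and fix $p\in(0,\rho)$. Let $\mu$ be the unique positive zero of the function $\psi(x)\coloneqq\rho x-\log(1-p+p\e^x)$, and let $J\coloneqq\int_0^\mu\psi(x)x^{-1}\dd x$. Then, a.a.s.
\[f_\lambda(G(n,p))=(1+o(1))\frac{\log^2n}{2J}.\]
\end{theorem}

The function $\psi$ is strictly concave and satisfies $\psi(0)=0$, $\psi'(0)>0$ and $\psi(x)\to-\infty$ as $x\to\infty$. Hence $\mu$ is well defined and $0<J<\infty$. If $\lambda=1$, then $\mu=2\log((1-p)/p)$, and the substitution $x=\mu s$ turns $J$ into $J(p)$. So Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}. The proof does not use Theorem~\ref{thm:SNC}.

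The condition $p<\rho$, that is, $\lambda<(1-p)/p$, cannot be weakened. This follows from the ordering argument that was used in~\cite{EGGK} for $\lambda=1$ and $p>1/2$.

\begin{proposition}\label{prop:above}
Fix $\lambda>0$ and let $\rho\coloneqq1/(1+\lambda)$. If $p=\rho$, then a.a.s.\ $f_\lambda(G(n,p))\geq(1/2-o(1))n$. If $p\in(\rho,1)$ is fixed, then a.a.s.\ $f_\lambda(G(n,p))\geq n-1$.
\end{proposition}

Together with Theorem~\ref{thm:SNC}, this shows that $f_1(G(n,p))$ is a.a.s.\ of order $\log^2n$ for $p<1/2$, of order $n$ for $p=1/2$, and equal to $n-1$ for $p>1/2$.

\subsection{Sullivan's conjecture}

A vertex $v$ is a \emph{Sullivan vertex} if $|N_2(v)|$ is at least the indegree of $v$. Sullivan~\cite[Conjecture~6.6]{Sul06} conjectured that every oriented graph has one, and as far as we know this is still open. Ai, Gerke, Gutin, Wang, Yeo and Zhou~\cite{AGGWYZ} verified it for several classes, among them random orientations of $G(n,p)$ with $p$ fixed. In~\cite{EGGK} it was verified for all orientations of $G(n,p)$ when $\limsup p<1/2$. We pass this barrier and reach almost the whole range of $p$; the proof is in Appendix~\ref{app:Sullivan}.

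\begin{theorem}\label{thm:Sullivan}
There is an absolute constant $C$ such that, if $p=p(n)\leq1-C\log n/n$, then a.a.s.\ every orientation of $G(n,p)$ contains a Sullivan vertex.
\end{theorem}

\section{Proofs}

We write $[r]\coloneqq\{1,\ldots,r\}$, and $n$ is always assumed to be large. In a graph, $N(v)$ is the neighbourhood of $v$ and $e(A,B)$ is the number of edges between the disjoint sets $A$ and $B$. In a digraph, $\vec e(A,B)$ is the number of arcs from $A$ to $B$, and $N_1(A)$ is the set of vertices outside $A$ with an inneighbour in $A$. We set $d^+(v)\coloneqq|N_1(v)|$ and $U(v)\coloneqq N_1(v)\cup N_2(v)$. With $\rho=1/(1+\lambda)$, a vertex $v$ is $\lambda$-deficient if and only if
\begin{equation}\label{eq:deficient}
d^+(v)>\rho|U(v)|.
\end{equation}
Thus a deficient vertex has unusually many neighbours in $U(v)$ when $p<\rho$. A set of $y$ vertices can be biased in this way towards only about $\log(n/y)$ vertices. If the sets $U(v)$ formed a chain, the upper bound in Theorem~\ref{thm:general} would follow by optimising how this bias is shared out. They need not form a chain, and the role of Lemma~\ref{lem:weights} below is to show that nothing is gained by this.

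\subsection{Preliminaries}

Let $p,\rho,\mu,J$ be as in Theorem~\ref{thm:general}, and let $\Lambda(x)\coloneqq\log(1-p+p\e^x)$. Define a non-decreasing function $\kappa$ on $[0,1]$ by
\[\kappa(q)\coloneqq\sup_{x\geq0}\bigl(xq-\Lambda(x)\bigr)=
\begin{cases}0&\text{if }q\leq p,\\ q\log\frac qp+(1-q)\log\frac{1-q}{1-p}&\text{if }q\geq p.\end{cases}\]
For $x\geq0$ we have $\kappa(\Lambda'(x))=x\Lambda'(x)-\Lambda(x)$. Since $\Lambda(\mu)=\rho\mu$, it follows that
\begin{equation}\label{eq:identities}
\int_0^1\Lambda'(\mu s)\dd s=\rho\qquad\text{and}\qquad
\int_0^1\kappa(\Lambda'(\mu s))\frac{\mathrm{d}s}{s}=\rho\mu-\int_0^\mu\frac{\Lambda(x)}{x}\dd x=J.
\end{equation}
We use the usual Chernoff bounds~\cite[Section~2.1]{JLR}, as well as the following standard estimates for integers $0\leq d\leq y$ with $y\geq1$, the second of which requires $d\geq py$ (see, e.g., \cite[Chapter~11]{CT06}):
\begin{equation}\label{eq:binomial}
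\PP[\Bin(y,p)\geq d]\leq\e^{-y\kappa(d/y)},\qquad\PP[\Bin(y,p)=d]\geq\frac{\e^{-y\kappa(d/y)}}{y+1}.
\end{equation}

Given $\eta>0$ and a positive integer $t$, a graph is \emph{$(\eta,t)$-dense} if $e(A,B)\geq\eta|A||B|$ for all disjoint sets $A,B$ of size at least $t$. A property of this kind also underlies the argument in~\cite{EGGK}.

\begin{lemma}\label{lem:dense}
\leavevmode
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{it:dense} If $p_0>0$ is fixed and $p=p(n)\geq p_0$, then $G(n,p)$ is a.a.s.\ $(p_0/2,\lceil32\log n/p_0\rceil)$-dense.
\item\label{it:few} Let $S$ be a set of vertices in an orientation of an $(\eta,t)$-dense graph, and let $x\geq0$. At most $\max\{2t,5x/\eta\}$ vertices of $S$ have at most $x$ outneighbours in $S$. The same is true for inneighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:dense}, let $a,b\geq32\log n/p_0$. A given pair of sets of sizes $a$ and $b$ fails with probability at most $\e^{-p_0ab/8}$, and there are at most $n^{a+b}\leq\e^{p_0ab/16}$ such pairs. A union bound finishes the proof. For~\ref{it:few}, suppose there are $s\geq2t$ such vertices. They span at most $xs$ edges and at least $\eta\lfloor s/2\rfloor\lceil s/2\rceil\geq\eta s^2/5$ edges, so $s\leq5x/\eta$.
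\end{proof}

The next lemma limits the total bias of a set.

\begin{lemma}\label{lem:budget}
A.a.s.\ all disjoint non-empty sets $Y,W$ of vertices of $G(n,p)$ satisfy
\[\sum_{w\in W}\kappa\left(\frac{|N(w)\cap Y|}{|Y|}\right)\leq\log\frac{\e n}{|Y|}+\frac{5|W|\log n}{|Y|}.\]
\end{lemma}

\begin{proof}
Fix $y=|Y|$ and $k=|W|$. There are at most $(\e n/y)^yn^{2k}$ ways to choose $Y$, $W$ and the values $|N(w)\cap Y|$ for $w\in W$. By~\eqref{eq:binomial} and independence, a choice that violates the inequality occurs with probability at most $(\e n/y)^{-y}n^{-5k}$. Summing over all choices, and then over $y$ and $k$, gives $O(1/n)$.
\end{proof}

Finally, we need the regularity lemma for digraphs, due to Alon and Shapira~\cite{AS04}. The \emph{density} of an ordered pair $(A,B)$ of disjoint sets is $\vec e(A,B)/(|A||B|)$. The pair is \emph{$\gamma$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\geq\gamma|A|$ and $|B'|\geq\gamma|B|$, the densities of $(A',B')$ and $(A,B)$ differ by at most $\gamma$.

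\begin{lemma}[\cite{AS04}]\label{lem:regularity}
For every $\gamma>0$ there is $r_0$ with the following property. The vertex set $X$ of any digraph with at least $r_0$ vertices has a partition $Y_0,Y_1,\ldots,Y_r$ such that $1/\gamma\leq r\leq r_0$, $|Y_0|\leq\gamma|X|$, $|Y_1|=\dots=|Y_r|$, and at most $\gamma r^2$ of the ordered pairs $(Y_i,Y_j)$ with distinct $i,j\in[r]$ are not $\gamma$-regular.
\end{lemma}

\subsection{Weighting a near-tournament}

Consider the transitive tournament on $[r]$ in which all arcs point to the smaller end, and give vertex $i$ weight about $1/i$. The total weight is about $\log r$, while every set with few outneighbours is heavy. We show that an equally good weighting exists for every tournament, even if a few pairs are missing.

\begin{lemma}\label{lem:weights}
Let $\Gamma$ be a digraph on $[r]$ with at most $\gamma r^2$ non-adjacent pairs, and let $M>0$. There are weights $\omega_1,\ldots,\omega_r\geq0$ with sum $\log(1+r/M)$ such that, for every $A\subseteq[r]$,
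\[\sum_{i\in A}\omega_i\geq\log\left(1+\frac{|A|}{M+|N_1(A)|}\right)-\frac{\gamma r^2}{M^2}.\]
\end{lemma}

\begin{proof}
Fix a tournament $T$ on $[r]$ which joins each adjacent pair of $\Gamma$ by an arc of $\Gamma$. For every non-empty $S\subseteq[r]$, fix a vertex $\tau(S)$ in the terminal strong component of $T[S]$. Note that $\tau(S)$ can be reached from every vertex of $T[S]$. For $\beta>0$, let $S_\beta$ contain each element of $[r]$ independently with probability $1-\e^{-\beta}$, and define
\[\omega_i\coloneqq\int_0^\infty\e^{-\beta M}\,\PP[S_\beta\neq\varnothing\text{ and }\tau(S_\beta)=i]\,\frac{\mathrm{d}\beta}{\beta}.\]
Recall that $\int_0^\infty(\e^{-\beta x}-\e^{-\beta x'})\beta^{-1}\dd\beta=\log(x'/x)$ for $x,x'>0$. As $\PP[S_\beta\neq\varnothing]=1-\e^{-\beta r}$, the weights have the required sum.

Let $a\coloneqq|A|$ and $b\coloneqq|N_1(A)|$. Suppose that $S_\beta$ meets $A$, avoids $N_1(A)$, and contains no non-adjacent pair of $\Gamma$. Then no arc of $T[S_\beta]$ leaves $S_\beta\cap A$, and so $\tau(S_\beta)\in A$. This happens with probability at least $\e^{-\beta b}(1-\e^{-\beta a})-\gamma r^2\beta^2$. Therefore
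\[\sum_{i\in A}\omega_i\geq\int_0^\infty\bigl(\e^{-\beta(M+b)}-\e^{-\beta(M+b+a)}\bigr)\frac{\mathrm{d}\beta}{\beta}-\gamma r^2\int_0^\infty\beta\e^{-\beta M}\dd\beta=\log\frac{M+b+a}{M+b}-\frac{\gamma r^2}{M^2}.\qedhere\]
\end{proof}

\subsection{Every orientation has few deficient vertices}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Fix $\eps>0$ and let $C_0\coloneqq10/(p\rho)$. Choose $\delta>0$ small, with $\delta<\rho$ and $4\mu\delta<J$, and then $K>1$ large, so that
\begin{equation}\label{eq:K}
\frac{\log(1+C_0K/\delta)}{J-4\mu\delta}\leq(1+\eps)\frac{\log K}{J}.
\end{equation}
Next choose $\gamma\in(0,p/4)$ so small that
\begin{equation}\label{eq:gamma}
4\sqrt\gamma\,C_0K\leq\delta\qquad\text{and}\qquad\gamma(C_0K/\delta)^2\kappa(1)\leq\mu\delta,
\end{equation}
and let $r_0$ be given by Lemma~\ref{lem:regularity}. Implicit constants below depend only on $p$, $\lambda$ and $\eps$.

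Let $G$ be an $n$-vertex graph which is $(p/2,t)$-dense for some $t=O(\log n)$ and satisfies the conclusion of Lemma~\ref{lem:budget}; this is a.a.s.\ true of $G(n,p)$. Fix any orientation of $G$, and let $m_0\coloneqq\log^{3/2}n$. We will prove that, for every $m\in[m_0,n]$, the number of $\lambda$-deficient vertices $w$ with $m\leq d^+(w)<Km$ is at most
\begin{equation}\label{eq:window}
(1+\eps)\frac{\log K}{J}\log\frac nm+O(\log^{3/4}n).
\end{equation}
This suffices. Indeed, by Lemma~\ref{lem:dense}\ref{it:few}, only $O(m_0)$ vertices have outdegree below $m_0$. Summing~\eqref{eq:window} over the $O(\log n)$ values $m=K^im_0\leq n$ then bounds the number of $\lambda$-deficient vertices by $(1+\eps)\log^2n/(2J)+O(\log^{7/4}n)$.

So let $W$ be a set of $k\geq1$ such vertices $w$. As the expression in~\eqref{eq:window} is $O(\log n)$, it is enough to bound $k$ under the assumption that $k\leq\log^{5/4}n$. In particular, $k=o(m)$. Let $X$ be the set of vertices outside $W$ with outdegree at most $Km/\rho$. If $w\in W$ and $x\in N_1(w)$, then $N_1(x)\subseteq U(w)$, and $|U(w)|<Km/\rho$ by~\eqref{eq:deficient}. Hence $N_1(w)\setminus W\subseteq X$. Together with Lemma~\ref{lem:dense}\ref{it:few}, this gives
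\[m/2\leq|X|\leq C_0Km.\]

Apply Lemma~\ref{lem:regularity} to the digraph induced on $X$. Let $y$ be the common size of $Y_1,\ldots,Y_r$, and note that $y\geq m/(4r_0)\geq t$. Let $\Gamma$ be the digraph on $[r]$ with an arc from $i$ to $j$ whenever $(Y_i,Y_j)$ is $\gamma$-regular with density at least $p/4$. We have $e(Y_i,Y_j)\geq py^2/2$ for all distinct $i,j\in[r]$, so $i$ and $j$ are adjacent in $\Gamma$ if both $(Y_i,Y_j)$ and $(Y_j,Y_i)$ are $\gamma$-regular. Thus $\Gamma$ has at most $\gamma r^2$ non-adjacent pairs. Apply Lemma~\ref{lem:weights} with $M\coloneqq\delta m/y$. Since $r/M\leq C_0K/\delta$, the weights $\omega_i$ sum to at most $\log(1+C_0K/\delta)$, and the error term $\xi\coloneqq\gamma r^2/M^2$ satisfies $\xi\kappa(1)\leq\mu\delta$ by~\eqref{eq:gamma}.

For $w\in W$ and $i\in[r]$, let $q_i(w)\coloneqq|N(w)\cap Y_i|/y$.

\begin{claim}\label{claim:cost}
Every $w\in W$ satisfies $\sum_{i\in[r]}\omega_i\kappa(q_i(w))\geq J-4\mu\delta$.
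\end{claim}

\begin{claimproof}
Write $q_i\coloneqq q_i(w)$. Let $I\coloneqq\{i\in[r]:|N_1(w)\cap Y_i|\geq\gamma y\}$, and let $I'$ be the set of all $j\in[r]$ with an inneighbour in $I$ in the digraph $\Gamma$. Set $u\coloneqq M+|I\cup I'|$.

Suppose that $ij$ is an arc of $\Gamma$ with $i\in I$. No arc goes from $N_1(w)\cap Y_i$ to $Y_j\setminus U(w)$, so regularity forces $|Y_j\setminus U(w)|<\gamma y$. Consequently, $|I'|y\leq|U(w)|+\gamma|X|$. The set $I\setminus I'$ is independent in $\Gamma$, so it has size at most $1+\sqrt{2\gamma}\,r\leq3\sqrt\gamma\,r$. By~\eqref{eq:gamma} we obtain
\[uy\leq\delta m+|U(w)|+4\sqrt\gamma\,|X|\leq|U(w)|+2\delta m.\]
In the other direction, discarding $W$, $Y_0$ and the classes with index outside $I$ gives
\[y\sum_{i\in I}q_i\geq d^+(w)-k-2\gamma|X|\geq\rho|U(w)|-\delta m.\]
Since $|U(w)|\geq m$, these two bounds yield
\begin{equation}\label{eq:average}
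\frac1u\sum_{i\in I}q_i\geq\frac{\rho-\delta}{1+2\delta}\geq\rho-3\delta.
\end{equation}

Every $A\subseteq I$ satisfies $A\cup N_1(A)\subseteq I\cup I'$ in $\Gamma$, and hence $M+|N_1(A)|\leq u-|A|$. So Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:heavy}
\sum_{i\in A}\omega_i\geq\int_{u-|A|}^u\frac{\mathrm{d}z}{z}-\xi.
\end{equation}
Define a non-decreasing step function $Q$ on $(0,u]$ as follows. For $1\leq a\leq|I|$, its value on $(u-a,u-a+1]$ is the $a$-th largest of the numbers $q_i$ with $i\in I$; elsewhere it is $0$. For $c\geq0$, let $A_c\coloneqq\{i\in I:\kappa(q_i)>c\}$. Then $\kappa(Q(z))>c$ exactly when $z>u-|A_c|$. Applying~\eqref{eq:heavy} to $A_c$ and integrating over $c\in[0,\kappa(1)]$, we find that
\[\sum_{i\in I}\omega_i\kappa(q_i)\geq\int_0^u\kappa(Q(z))\frac{\mathrm{d}z}{z}-\xi\kappa(1).\]
By the definition of $\kappa$, we have $\kappa(Q(z))\geq(\mu z/u)Q(z)-\Lambda(\mu z/u)$. With~\eqref{eq:average} and~\eqref{eq:identities}, this gives
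\[\int_0^u\kappa(Q(z))\frac{\mathrm{d}z}{z}\geq\frac\mu u\sum_{i\in I}q_i-\int_0^\mu\frac{\Lambda(x)}{x}\dd x\geq J-3\mu\delta.\]
The claim follows, as $\xi\kappa(1)\leq\mu\delta$.
\end{claimproof}

Each $Y_i$ is disjoint from $W$, so Lemma~\ref{lem:budget} shows that, for every $i\in[r]$,
\[\sum_{w\in W}\kappa(q_i(w))\leq\log\frac{\e n}{y}+\frac{5k\log n}{y}\leq\log\frac nm+O(\log^{3/4}n).\]
Multiply this by $\omega_i$, sum over $i$, and compare with Claim~\ref{claim:cost}. The result is
\[k(J-4\mu\delta)\leq\log(1+C_0K/\delta)\left(\log\frac nm+O(\log^{3/4}n)\right),\]
and~\eqref{eq:K} now gives~\eqref{eq:window}.
\end{proof}

\subsection{Orientations with many deficient vertices}

Following~\cite{EGGK}, we order the vertices and direct each edge towards its earlier end. Then $U(v)$ consists of vertices that precede $v$. By~\eqref{eq:deficient}, $v$ is $\lambda$-deficient as soon as
\begin{equation}\label{eq:order}
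\text{$v$ is adjacent to more than a $\rho$-fraction of the vertices that precede it.}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Fix $\delta\in(0,1/2)$. For integers $a\geq0$, let $q_a\coloneqq\Lambda'(\mu\e^{-\delta a})\in(p,1)$. As $\Lambda'$ is strictly increasing, the first identity in~\eqref{eq:identities} shows that there is a constant $h$ with
\begin{equation}\label{eq:riemann}
\sum_{a=0}^{h-1}q_a\bigl(\e^{-\delta a}-\e^{-\delta(a+1)}\bigr)>\rho.
\end{equation}
For $a\geq1$, the quantity $\delta\kappa(q_a)$ is at most the integral of $\kappa(\Lambda'(\mu s))/s$ over $[\e^{-\delta a},\e^{-\delta(a-1)}]$. So the second identity in~\eqref{eq:identities} gives
\begin{equation}\label{eq:sigma}
\sum_{a=0}^{h-1}\kappa(q_a)\leq\sigma\coloneqq\kappa(q_0)+J/\delta.
\end{equation}

Let $L\coloneqq\lfloor(1-2\delta)\log n/\delta\rfloor$ and $m_j\coloneqq n^\delta\e^{\delta j}$ for $0\leq j\leq L$, so that $m_L\leq n^{1-\delta}$. For $i\in[L]$, let $y_i\coloneqq\lfloor m_i-m_{i-1}\rfloor$. Before exposing any edges, fix pairwise disjoint vertex sets $V_1,\ldots,V_L$ and $W_h,\ldots,W_L$ with
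\[|V_i|=\lfloor n/(2L)\rfloor\qquad\text{and}\qquad|W_j|=k_j\coloneqq\left\lfloor\frac{(1-\delta)\log(n/m_j)}{\sigma}\right\rfloor.\]
For all other $j$, let $W_j\coloneqq\varnothing$ and $k_j\coloneqq0$. Call a vertex of $V_i$ \emph{suitable} if it has exactly $\lceil q_ak_{i+a}\rceil$ neighbours in $W_{i+a}$ for each $0\leq a<h$.

\begin{claim}\label{claim:blocks}
A.a.s.\ there are sets $Y_i\subseteq V_i$ with $|Y_i|=y_i$, for $i\in[L]$, such that $|N(w)\cap Y_{j-a}|\geq(1-o(1))q_ay_{j-a}$ whenever $h\leq j\leq L$, $w\in W_j$ and $0\leq a<h$.
\end{claim}

\begin{claimproof}
Each non-zero $k_j$ is of order $\log n$, and $\kappa$ is Lipschitz near each $q_a$. By~\eqref{eq:binomial} and~\eqref{eq:sigma}, the vertices of $V_i$ are suitable independently, each with probability at least
\[(\log n)^{-O(1)}\exp\left(-\sum_{a=0}^{h-1}k_{i+a}\kappa(q_a)\right)\geq(\log n)^{-O(1)}(m_i/n)^{1-\delta}.\]
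The expected number of suitable vertices in $V_i$ is thus at least $m_i(n/m_i)^\delta(\log n)^{-O(1)}\geq m_in^{\delta^2/2}$. By Chernoff's bound, a.a.s.\ every $V_i$ contains at least $y_i$ suitable vertices. Let $Y_i$ consist of the $y_i$ suitable vertices with the smallest labels.

Condition on the number of neighbours that each vertex of $V_1\cup\dots\cup V_L$ has in each $W_j$. This determines the sets $Y_i$, and the neighbourhoods in $W_j$ are now independent uniformly random subsets of the prescribed sizes. So, for $w\in W_j$, the variable $|N(w)\cap Y_{j-a}|$ is binomial with $y_{j-a}=\Omega(n^\delta)$ trials and success probability at least $q_a$. Chernoff's bound and a union bound over the $O(\log^2n)$ pairs $(w,a)$ complete the proof.
\end{claimproof}

List the vertices in the order $Y_1,W_1,Y_2,W_2,\ldots,Y_L,W_L$, followed by all remaining vertices. A vertex $w\in W_j$ is preceded by at most $m_j+O(\log^2n)=(1+o(1))m_j$ vertices. By Claim~\ref{claim:blocks}, it is adjacent to at least
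\[(1-o(1))m_j\sum_{a=0}^{h-1}q_a\bigl(\e^{-\delta a}-\e^{-\delta(a+1)}\bigr)\]
of them, so it satisfies~\eqref{eq:order} by~\eqref{eq:riemann}. Hence, a.a.s.
\[f_\lambda(G(n,p))\geq\sum_{j=h}^Lk_j=\frac{1-\delta}{\sigma\delta}\int_{\delta\log n}^{(1-\delta)\log n}x\dd x+O(\log n)=\frac{(1-\delta)(1-2\delta)}{2(J+\delta\kappa(q_0))}\log^2n+O(\log n).\]
Since $q_0=\Lambda'(\mu)$ does not depend on $\delta$, letting $\delta\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
If $p=\rho$, fix the order in advance. The events~\eqref{eq:order} for different vertices are independent, and for the $i$-th vertex the probability tends to $1/2$ as $i\to\infty$. The law of large numbers gives the first statement.

Now let $p>\rho$. It suffices to show that a.a.s., for every non-empty proper vertex set $X$, some vertex outside $X$ has more than $\rho|X|$ neighbours in $X$. One can then build an order greedily in which all vertices but the first satisfy~\eqref{eq:order}. Let $c\coloneqq\inf_{x\geq1}\PP[\Bin(x,p)>\rho x]$, which is positive, and let $\eta\in(0,(p-\rho)/2)$ be small in terms of $c$. The probability that some $X$ with $|X|\leq\eta n$ fails is at most $(\e/\eta)^{\eta n}(1-c)^{n/2}=o(1)$. By Chernoff's bound, the probability that some $X$ with $\eta n\leq|X|\leq(1-\eta)n$ fails is at most $2^n\e^{-\Omega(n^2)}=o(1)$. Lastly, a.a.s.\ all degrees exceed $(\rho+\eta)n$, and then no larger $X$ can fail.
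\end{proof}

\section{Concluding remarks}

For fixed $p\neq1/2$ we have determined $f_1(G(n,p))$ asymptotically, but at $p=1/2$ we have only found its order of magnitude.

\begin{question}
Does $G(n,1/2)$ a.a.s.\ have an orientation with exactly one Seymour vertex?
\end{question}

It was asked in~\cite{EGGK} whether the vertices of $G(n,1/2)$ can a.a.s.\ be ordered so that the $i$-th one has at least $i/2$ earlier neighbours for every $i$. Such an order would give a positive answer to our question, but it does not a.a.s.\ exist, even if the first vertex is exempted. Indeed, it requires at least $\sum_{i=2}^ni/2>\frac12\binom n2$ edges, and $G(n,1/2)$ has that many with probability at most $1/2$.

We have not been able to prove Sullivan's conjecture in general, nor to cover the range $1-C\log n/n<p<1$ in Theorem~\ref{thm:Sullivan}. We note that the full conjecture would follow from a conjecture of Lim~\cite{Lim20}. This asserts that, if $A$ and $B$ are relations on a finite non-empty set such that $A\cap B^{\mathsf T}$ is the identity, then some $v$ satisfies $|(AB\cup BA)(v)|\geq|A(v)|+|B(v)|-1$. Given an oriented graph on $n$ vertices, let $A(v)$ consist of $v$ and its inneighbours, and let $B(v)$ be the complement of $U(v)$. Then $A\cap B^{\mathsf T}$ is the identity, and $(AB\cup BA)(v)$ is disjoint from $N_1(v)$. So Lim's inequality at $v$ implies that $n-d^+(v)\geq|A(v)|-1+n-|U(v)|$, which says that $v$ is a Sullivan vertex.

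\appendix

\section{Sullivan vertices in dense random graphs}\label{app:Sullivan}

In an oriented graph, let $R(v)$ be the set of vertices outside $\{v\}\cup N_1(v)\cup N_2(v)$. Counting vertices shows that $v$ is a Sullivan vertex if and only if $|R(v)|$ is at most the number of non-neighbours of $v$ (other than $v$ itself). In a tournament, it is classical that a vertex of maximum outdegree has $R(v)=\varnothing$. We start from such a vertex and improve it in a bounded number of steps.

\begin{proposition}\label{prop:king}
There is an absolute constant $C_1$ such that the following holds. Let $G$ be a $(1/5,t)$-dense graph in which every vertex has at most $\Delta$ non-neighbours, where $\Delta\geq C_1t$. Then every orientation of $G$ has a vertex $v$ with $|R(v)|\leq\Delta/2$.
\end{proposition}

\begin{proof}
Let $L\coloneqq41000$ and $C_1\coloneqq100\cdot50^L$. For $0\leq i\leq L$, let $x_i\coloneqq\Delta/(100\cdot50^i)$, so that $x_i\geq t$. Suppose for a contradiction that, in some orientation, $|R(v)|>\Delta/2$ for all $v$. Let $F(v,x)$ be the set of vertices with at most $x$ inneighbours in $N_1(v)$, and note that $R(v)\subseteq F(v,0)$. If $w\in R(v)$, then every neighbour of $w$ in $N_1(v)$ is an outneighbour of $w$, and so
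\begin{equation}\label{eq:drift}
|N_1(v)\setminus N_1(w)|\leq\Delta.
\end{equation}
Let $v_0$ be a vertex of maximum outdegree.

\begin{claim}\label{claim:start}
For every $x\geq0$, we have $|F(v_0,x)|\leq50(x+\Delta)$.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:dense}\ref{it:few}, at most $25(x+\Delta)$ vertices of $F(v_0,x)$ lie in $N_1(v_0)$. Any other vertex of $F(v_0,x)$ sends arcs to all but at most $x+\Delta$ vertices of $N_1(v_0)$. By the choice of $v_0$, it has at most $x+\Delta$ outneighbours outside $N_1(v_0)$. By Lemma~\ref{lem:dense}\ref{it:few} again, there are at most $25(x+\Delta)$ such vertices.
\end{claimproof}

\begin{claim}\label{claim:step}
Let $0\leq i<L$, and let $v_1,\ldots,v_i$ satisfy $v_j\in R(v_{j-1})$ for all $j\in[i]$. Then some $w\in R(v_i)$ satisfies $|F(w,x_{i+1})|\leq|F(v_i,x_i)|-x_0/8$.
\end{claim}

\begin{claimproof}
Let $S\coloneqq R(v_i)\subseteq F(v_i,x_i)$, and choose $w\in S$ uniformly at random.

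We first count the vertices that leave. For $u\in S$, let $P_u$ be the set of inneighbours of $u$ in $S$. By Lemma~\ref{lem:dense}\ref{it:few}, all but at most $25x_0=\Delta/4\leq|S|/2$ vertices $u\in S$ have $|P_u|>x_0$. Fix such a vertex $u$. By the same lemma, all but at most $25x_{i+1}\leq x_0/2$ vertices of $P_u$ have more than $x_{i+1}$ outneighbours in $P_u$. If $w$ has this property, then $u\notin F(w,x_{i+1})$. Hence
\[\mathbb{E}\,|F(v_i,x_i)\setminus F(w,x_{i+1})|\geq\frac{|S|}{2}\cdot\frac{x_0/2}{|S|}=\frac{x_0}{4}.\]

Next we count the vertices that enter. Fix $u\notin F(v_i,x_i)$ and let $P$ be the set of inneighbours of $u$ in $N_1(v_i)$. Then $|P|>x_i\geq t$, and $P$ is disjoint from $S$. All neighbours of $w$ in $P$ are outneighbours of $w$. So $u\in F(w,x_{i+1})$ is only possible if $w$ has at most $x_{i+1}<|P|/5$ neighbours in $P$. As $G$ is $(1/5,t)$-dense, this holds for fewer than $t$ choices of $w$. Moreover, by~\eqref{eq:drift} we always have $F(w,x_{i+1})\subseteq F(v_0,(L+1)\Delta)$. Claim~\ref{claim:start} now gives
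\[\mathbb{E}\,|F(w,x_{i+1})\setminus F(v_i,x_i)|\leq50(L+2)\Delta\cdot\frac{t}{|S|}\leq100(L+2)t\leq\frac{x_0}{8}.\]
Some choice of $w$ therefore has the required property.
\end{claimproof}

By Claim~\ref{claim:start}, we have $|F(v_0,x_0)|\leq51\Delta$. Applying Claim~\ref{claim:step} $L$ times yields a vertex $v_L$ with $|F(v_L,x_L)|\leq51\Delta-L\Delta/800<0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sullivan}]
By~\cite[Appendix~A]{EGGK}, if $\limsup p<1/2$, then a.a.s.\ all orientations of $G(n,p)$ have a Sullivan vertex. Passing to subsequences, we may thus assume that $p\geq2/5$. By Lemma~\ref{lem:dense}\ref{it:dense}, $G(n,p)$ is then a.a.s.\ $(1/5,t)$-dense with $t\coloneqq\lceil80\log n\rceil$. Let $\Delta\coloneqq\frac43(1-p)(n-1)$. If $C$ is large enough, then $\Delta\geq C_1t$, and by Chernoff's bound a.a.s.\ every vertex has between $\Delta/2$ and $\Delta$ non-neighbours. In any orientation, the vertex provided by Proposition~\ref{prop:king} is then a Sullivan vertex.
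\end{proof}

\end{document}
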